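\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\newcommand\Ac{{\mathcal A}}
\newcommand\Bc{{\mathcal B}}
\newcommand\Cc{{\mathcal C}}
\newcommand\Dc{{\mathcal D}}
\newcommand\Ec{{\mathcal E}}
\newcommand\Fc{{\mathcal F}}
\newcommand\Jc{{\mathcal J}}
\newcommand\Mcal{{\mathcal M}}
\newcommand\Mt{{\widetilde{\mathcal M}}}
\newcommand\Qc{{\mathcal Q}}
\newcommand\Vc{{\mathcal V}}
\newcommand\Wc{{\mathcal W}}
\newcommand\gfr{{\mathfrak g}}
\newcommand\Cpx{{\mathbb C}}
\newcommand\eps{\epsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Lat}{Lat}
\DeclareMathOperator{\mix}{mix}
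\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\var}{var}

\begin{document}

\title[Upper triangular forms for noncommuting operators]{Simultaneous upper triangular forms for noncommuting operators in a finite von Neumann algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A necessary and sufficient condition is found for a family of operators, commuting or not, in a tracial von Neumann algebra with separable predual to have a simultaneous Schur-type upper triangular form.
The condition concerns the ranks of powers of commutators with spectral idempotents, and comes from an exact min-max formula.
McCoy's criterion for matrices is shown to be necessary, but not sufficient, for triangularizing a Banach algebra, and the missing condition is identified.
An analogue of Lie's theorem is proved, and a question of Charlesworth, Dykema, Sukochev and Zanin about the Taylor functional calculus is answered affirmatively.
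\end{abstract}

\maketitle

\section{Introduction and statement of main results}

By a theorem of McCoy~\cite{M36}, matrices $A_1,\ldots,A_n$ are upper triangular in a common orthonormal basis if and only if
\[
f(A_1,\ldots,A_n)(A_iA_j-A_jA_i)
\]
is nilpotent for all $i,j$ and all noncommutative polynomials $f$.
This covers commuting families and solvable Lie algebras; see~\cite{RR00} for many related criteria.

Fix a von Neumann algebra $\Mcal$ and a faithful, normal, tracial state $\tau$ on it.
We solve the corresponding problem for families in $\Mcal$.

The eigenvalues of $T\in\Mcal$ are replaced by its Brown measure $\nu_T$~\cite{B86}, and the sums of its generalized eigenspaces by the Haagerup--Schultz projections $P(T,B)$, for Borel sets $B\subseteq\Cpx$~\cite{HS09}.
The part of nilpotent matrices is played by the \emph{s.o.t.-quasinilpotent} operators, which are those with $\nu_T=\delta_0$.
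A \emph{nest} is a totally ordered set $\Qc$ of projections in $\Mcal$ containing $0$ and $1$.
We write $\Ec_\Qc$ for the $\tau$-preserving conditional expectation onto the abelian algebra $W^*(\Qc)$.

\begin{defi}
A nest $\Qc$ is a \emph{Schur nest} for a set $\Fc\subseteq\Mcal$ if every $T\in\Fc$ leaves every $q\in\Qc$ invariant and $T-\Ec_\Qc(T)$ is s.o.t.-quasinilpotent.
\end{defi}

The normal operator $\Ec_\Qc(T)$ then automatically has Brown measure $\nu_T$ (Lemma~\ref{lem:var}).
One cannot ask for a maximal nest, since the hyperfinite II$_1$ factor contains a quasinilpotent operator with no nontrivial invariant projection~\cite{O26}.

Dykema, Sukochev and Zanin~\cite{DSZ15} proved that a single operator has a Schur nest; see~\cite{N14} for further choices of nest and~\cite{DSZ17} for a single unbounded operator.
For several operators, the best earlier result known to us is due to Charlesworth, Dykema, Sukochev and Zanin.
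It uses the joint Brown measure $\nu_T$ and the joint Haagerup--Schultz projections $P(T:X)$ of a commuting tuple, which go back to Schultz~\cite{S06}.

\begin{thm}[{\cite[Theorems 1.2 and 11.2]{CDSZ}}]\label{thm:CDSZ}
Let $T=(T_1,\ldots,T_n)$ be a commuting tuple in $\Mcal$, and let $\rho$ map $[0,1]$ continuously onto $\prod_j\{z:|z|\le\|T_j\|\}$.
Then
\begin{equation}\label{eq:Qrho}
\Qc_\rho=\{0\}\cup\{P(T:\rho([0,t]))\mid 0\le t\le1\}
\end{equation}
is a Schur nest for $f(T)$ whenever $f$ is a polynomial or, more generally, is holomorphic near the joint spectrum of $T$ in the unital Banach algebra it generates.
\end{thm}

We replace commutativity by a condition that is both necessary and sufficient.
Let $\Mt$ be the algebra of closed, densely defined operators affiliated with $\Mcal$.
The \emph{rank} $\rk(x)$ of $x\in\Mt$ is the trace of its range projection.
On $M_k(\Mt)$ we use the normalized trace, so that ranks always lie in $[0,1]$.
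Schultz~\cite{S06} introduced the idempotent $e_T(B)\in\Mt$ with range $P(T,B)$ and kernel $P(T,B^c)$.
For a unital subalgebra $\Ac\subseteq\Mcal$ and $T\in\Ac$, put
\[
\gamma_\Ac(T,B)=\lim_{n\to\infty}\;\sup_{k\ge1}\;\sup_{X\in M_k(\Ac)}\rk\big([e_T(B)\otimes1_k,X]^n\big),
\]
where $[a,b]=ab-ba$.
The limit exists because the sequence is decreasing.

Our main result is the following.

\begin{thm}\label{thm:main}
Let $\Fc\subseteq\Mcal$ be a set such that $W^*(\Fc)$ has separable predual (for instance, any countable set).
Let $\Ac$ be the unital algebra generated by $\Fc$ and let $\Bc$ be its norm closure.
Consider the conditions
\begin{enumerate}
\item[(R)] $\gamma_\Ac(T,B)=0$ for all $T\in\Fc$ and all Borel sets $B\subseteq\Cpx$;
\item[(M)] $x[S,T]$ is s.o.t.-quasinilpotent for all $S,T\in\Fc$ and $x\in\Bc$.
\end{enumerate}
\begin{enumerate}[(a)]
\item $\Fc$ has a Schur nest if and only if {\rm(R)} holds.
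\item $\Bc$ has a Schur nest if and only if {\rm(R)} and {\rm(M)} hold.
In that case every Schur nest $\Qc$ for $\Fc$ is a Schur nest for $\Bc$, and $\Ec_\Qc$ is multiplicative on $\Bc$.
\end{enumerate}
\end{thm}

Part (a), with $\Fc=\Ac$, determines exactly which algebras have a triangular form of the kind given by Theorem~\ref{thm:CDSZ}.
If $\Fc$ is commutative, then all the commutators in (R) and (M) are zero.
Condition (M) is McCoy's.
It suffices for matrices, but in a II$_1$ factor it does not even guarantee one nontrivial invariant projection for a pair containing a nontrivial projection (Example~\ref{ex:McCoy}).
Neither condition implies the other, and the separability hypothesis cannot be dropped.

Part (a) rests on a formula that is valid for every algebra.
By a \emph{chain} we mean a finite nest, and its \emph{layers} are the differences $p$ of consecutive members.
If the chain is $T$-invariant, let $\mu_{T,p}$ be $\tau(p)$ times the Brown measure of $pTp$ in $p\Mcal p$.

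\begin{thm}\label{thm:minmax}
For every unital subalgebra $\Ac\subseteq\Mcal$, every $T\in\Ac$ and every Borel set $B\subseteq\Cpx$,
\[
\gamma_\Ac(T,B)=2\inf_\Cc\sum_p\min\big(\mu_{T,p}(B),\mu_{T,p}(B^c)\big),
\]
where $\Cc$ ranges over the chains of $\Ac$-invariant projections in $\Mcal$, and $p$ over the layers of $\Cc$.
\end{thm}

Condition (R) can be checked inside $W^*(\Fc)$, because $P(T,B)$ belongs to $W^*(T)$ and does not depend on the ambient algebra.
Hence Theorem~\ref{thm:main} has the following consequence.

\begin{cor}
Suppose $W^*(\Fc)$ has separable predual.
If $\Fc$ has a Schur nest in some larger tracial von Neumann algebra, such as an ultrapower, then it has one in $W^*(\Fc)$.
\end{cor}

We also obtain a version of Lie's theorem.

\begin{thm}\label{thm:Lie}
The unital Banach algebra generated by a finite dimensional, solvable, complex Lie subalgebra of $\Mcal$ has a Schur nest.
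\end{thm}

For noncommuting families the order of the spectrum along the nest cannot be prescribed, as the upper triangular $2\times2$ matrices show.
For commuting tuples it can, and we extend Theorem~\ref{thm:CDSZ} to Taylor's functional calculus~\cite{T70}.
This answers Question~11.6 of~\cite{CDSZ}, and with it the weaker Question~11.7.

\begin{thm}\label{thm:Taylor}
Let $T=(T_1,\ldots,T_n)$ be a commuting tuple in $\Mcal$, and let $h$ be a holomorphic map from a neighborhood of the Taylor spectrum $\Sp(T)$ into $\Cpx^m$.
Then $\nu_{h(T)}=h_*\nu_T$, and $P(h(T):Y)=P(T:h^{-1}(Y))$ for all Borel sets $Y\subseteq\Cpx^m$.
If $m=1$, then every nest $\Qc_\rho$ as in~\eqref{eq:Qrho} is a Schur nest for $h(T)$.
\end{thm}

The main tool is an extension to $\Mt$ of the formula of Fortin and Reutenauer~\cite{FR04} for the noncommutative rank of a space of matrices.
Its proof adapts the Wong sequence and augmenting path method of~\cite{IKQS15,IQS17}.
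Weaver~\cite{W26} derives matrix versions of several combinatorial min-max theorems from that formula, and Theorem~\ref{thm:Menger}, which resembles Menger's theorem, is in the same spirit.

Section~\ref{sec:prelims} collects background material.
Theorem~\ref{thm:minmax} is proved in Section~\ref{sec:rank}, and the two parts of Theorem~\ref{thm:main} in Sections~\ref{sec:ut} and~\ref{sec:McCoy}.
Sections~\ref{sec:Lie} and~\ref{sec:Taylor} treat Lie algebras and the Taylor calculus.
Appendix~\ref{app:ex} contains the examples.

\section{Preliminaries}\label{sec:prelims}

\subsection{Notation}

We write $\Delta$ for the Fuglede--Kadison determinant, $\|x\|_2=\tau(x^*x)^{1/2}$, and $E_{ij}$ for matrix units.
For $\Fc\subseteq\Mt$, $\Lat(\Fc)$ is the set of projections $q\in\Mcal$ with $xq=qxq$ for all $x\in\Fc$.
It is closed under arbitrary meets and joins.
If $q<r$ belong to $\Lat(\Fc)$, we call $p=r-q$ a \emph{layer} of $\Lat(\Fc)$.
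The map $x\mapsto pxp$ is then multiplicative on the algebra generated by $\Fc$.
We use freely the identity $\tau(q\vee r)+\tau(q\wedge r)=\tau(q)+\tau(r)$ for projections.

\subsection{Affiliated operators and rank}

With the measure topology, $\Mt$ is a complete, metrizable, topological $*$-algebra~\cite{Ne74}.
Let $\ran(x)$ and $\ker(x)$ denote the range and kernel \emph{projections} of $x\in\Mt$.
For a set $\Vc\subseteq\Mt$, put $\ran(\Vc)=\bigvee_{x\in\Vc}\ran(x)$.
We have $\rk(x)=1-\tau(\ker(x))$, and
\[
\ran(xy)=\ran(x\ran(y)),\qquad\ran\Big(x\bigvee_ip_i\Big)=\bigvee_i\ran(xp_i).
\]
The polar decomposition provides $x^\dagger\in\Mt$ with $xx^\dagger=\ran(x)$, $x^\dagger x=1-\ker(x)$ and $x^\dagger xx^\dagger=x^\dagger$.

The usual rules for rank hold.
It is subadditive, $\rk(xy)\le\min(\rk x,\rk y)$, and the rank of a block triangular operator is at least the sum of the ranks of its diagonal blocks.
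For an idempotent $e$ we have $\rk(e)+\rk(1-e)=1$.
Finally, rank is lower semicontinuous in the measure topology, by~\cite[Lemma~3.4]{FK86}.

The next two lemmas are standard, and we include the short proofs.

\begin{lemma}\label{lem:generic}
Let $F(t)$ be a polynomial with coefficients in $\Mt$ and let $t_0\in\Cpx$.
Then $\rk F(t)\ge\rk F(t_0)$ for all but countably many $t\in\Cpx$.
\end{lemma}
\begin{proof}
We may assume $t_0=0$ and $x=F(0)\ne0$.
Put $g=x^\dagger x$.
Replacing $F(t)$ by $x^\dagger F(t)g$ and working in $g\Mt g$, we may assume $F(t)=1+c_1t+\cdots+c_dt^d$.
If $t\neq0$ and $\ker F(t)\ne0$, then $\ker(A-t^{-1})\ne0$, where $A\in M_d(\Mt)$ is the companion matrix of $s^d+c_1s^{d-1}+\cdots+c_d$.
For distinct $s_0,\ldots,s_m$ we have $\ker(A-s_0)\wedge\bigvee_{i\ge1}\ker(A-s_i)=0$, as one sees by applying $\prod_{i\ge1}(A-s_i)$.
Thus the traces of the projections $\ker(A-s)$ have sum at most $1$, and only countably many are nonzero.
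\end{proof}

\begin{lemma}\label{lem:additive}
If $e\in\Mt$ is an idempotent, $q\le r$ belong to $\Lat(e)$ and $p=r-q$, then $\rk(pep)=\rk(er)-\rk(eq)$.
\end{lemma}
\begin{proof}
By triangularity, $\rk(er)\ge\rk(eq)+\rk(pep)$, and likewise for $1-e$.
The sum of these inequalities reads $\tau(r)\ge\tau(q)+\tau(p)$, so both are equalities.
\end{proof}

\subsection{Brown measure and Haagerup--Schultz projections}

The Brown measure is determined by $\log\Delta(T-\lambda)=\int\log|z-\lambda|\,d\nu_T(z)$ for $\lambda\in\Cpx$, and is supported in the spectrum of $T$.
We need the following facts, for $S,T\in\Mcal$.
\begin{enumerate}
\item[(B1)] $\tau(T)=\int z\,d\nu_T$, $\nu_{ST}=\nu_{TS}$, and $\nu_{f(T)}=f_*\nu_T$ for polynomials $f$~\cite{B86}.
\item[(B2)] $\int|z|^s\,d\nu_T\le\tau(|T|^s)$ for $s>0$~\cite[Corollary~3.8]{B86}.
\item[(B3)] The function $\zeta\mapsto\log\Delta(S+\zeta T)$ is subharmonic on $\Cpx$ or identically $-\infty$~\cite[Lemma~2.8]{HS07}.
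\item[(B4)] $P(T,B)$ has trace $\nu_T(B)$ and is invariant under every operator commuting with $T$.
Also $P(T,B)\wedge P(T,B^c)=0$.
The Brown measures of the compressions of $T$ to $P(T,B)$ and $1-P(T,B)$ are concentrated in $B$ and $B^c$, respectively~\cite{HS09,S06}.
\item[(B5)] $\tau(|T^n|^{1/n})\to\int|z|\,d\nu_T$ as $n\to\infty$, by~\cite[Theorem~8.1]{HS09}.
\end{enumerate}
Results stated in these sources for II$_1$ factors hold for all $(\Mcal,\tau)$, by embedding in a factor.

Define $\mu_{T,p}$ for every layer $p=r-q$ of $\Lat(T)$ as in the introduction, and put $\mu_{T,0}=0$.
By~\cite[Proposition~2.24]{HS07} and~\cite[Lemma~3.3]{S06},
\begin{equation}\label{eq:mu}
\mu_{T,p}=\mu_{T,r}-\mu_{T,q},\qquad\mu_{T,q}(B)=\tau(q\wedge P(T,B)).
\end{equation}
In particular, $\mu_{T,p}\le\nu_T$.

\begin{lemma}\label{lem:eT}
Let $T\in\Mcal$, let $B\subseteq\Cpx$ be a Borel set and let $e=e_T(B)$.
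\begin{enumerate}[(a)]
\item $\Lat(T)\subseteq\Lat(e)$, and $\rk(pep)=\mu_{T,p}(B)$ for every layer $p$ of $\Lat(T)$.
\item $\mu_{T,q\vee r}+\mu_{T,q\wedge r}=\mu_{T,q}+\mu_{T,r}$ for all $q,r\in\Lat(T)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P=P(T,B)$, $P'=P(T,B^c)$ and $q\in\Lat(T)$.
The projections $q\wedge P$ and $q\wedge P'$ have meet zero and, by~\eqref{eq:mu}, their traces add up to $\tau(q)$.
So their join is $q$, and $\ran(eq)=q\wedge P\le q$.
Now (a) follows from~\eqref{eq:mu} and Lemma~\ref{lem:additive}.

Since $(q\vee r)\wedge P\ge(q\wedge P)\vee(r\wedge P)$, we get
\[
\mu_{T,q\vee r}(B)+\mu_{T,q\wedge r}(B)\ge\mu_{T,q}(B)+\mu_{T,r}(B).
\]
The same holds for $B^c$, and the sum of the two inequalities is an equality.
This proves (b).
\end{proof}

\section{Min-max formulas for rank}\label{sec:rank}

In this section we produce projections from bounds on ranks, and prove Theorem~\ref{thm:minmax}.
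We start with the extension of the Fortin--Reutenauer formula.

\begin{prop}\label{prop:Konig}
For every linear subspace $\Vc\subseteq\Mt$,
\[
\sup_{k\ge1}\;\sup_{X\in M_k(\Vc)}\rk(X)=\min_p\big(1-\tau(p)+\tau(\ran(\Vc p))\big),
\]
where $p$ ranges over the projections in $\Mcal$.
\end{prop}
\begin{proof}
Let $c$ denote the left side.
Writing $X=X((1-p)\otimes1)+X(p\otimes1)$ shows that $c\le1-\tau(p)+\tau(\ran(\Vc p))$ for every $p$.
We must find $p$ satisfying the reverse inequality.

\emph{Step 1: an element of maximal rank.}
Let $R$ be the hyperfinite II$_1$ factor, with weakly dense $*$-subalgebra $R_0=\bigcup_kM_{k!}(\Cpx)$.
We work with operators affiliated with $\Mcal\,\overline\otimes\,R$, whose trace we also call $\tau$.
Let $\Wc=\Vc\otimes R_0$ and let $\overline\Wc$ be its closure in measure.
By lower semicontinuity, every square matrix over $\overline\Wc$ has rank at most $c$.

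For $j\ge1$, the set $U_j=\{X\in\overline\Wc\mid\rk X>c-1/j\}$ is nonempty and open in $\overline\Wc$.
It is also dense.
Indeed, if $X\in\overline\Wc$ and $Y\in U_j$, then Lemma~\ref{lem:generic} gives $\rk(X+tY)=\rk(Y+t^{-1}X)\ge\rk Y$ for arbitrarily small $t\ne0$.
By Baire's theorem there is $X\in\overline\Wc$ with $\rk X=c$.
Put $K=\ker(X)$ and $C=1-\ran(X)$.

\emph{Step 2: we claim that}
\begin{equation}\label{eq:path}
CY_\ell X^\dagger Y_{\ell-1}X^\dagger\cdots X^\dagger Y_1K=0\qquad(\ell\ge1,\;Y_1,\ldots,Y_\ell\in\Wc).
\end{equation}
Write $\hat x=x\otimes1_{\ell+1}$ and let $Y=\sum_{j=1}^\ell Y_j\otimes E_{j+1,j}$.
Since $\hat X^\dagger Y$ is nilpotent, $G=1+\hat X^\dagger Y$ is invertible.
We have $\hat X+Y=\hat XG+\hat CY$, so
\[
Z:=(\hat X+Y)G^{-1}=\hat X+\hat CYG^{-1}
\]
has rank at most $c$.
As $(1-\hat C)Z=\hat X$, we have $\ker(Z)\le\hat K$.
Comparing traces gives $\ker(Z)=\hat K$, and therefore $\hat CYG^{-1}\hat K=0$.
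Expanding $G^{-1}$ as a finite geometric series and taking the $(\ell+1,1)$ entry, we obtain~\eqref{eq:path}.

\emph{Step 3: the projection.}
Let $q$ be the join of the range projections of all the operators $Y_\ell X^\dagger\cdots X^\dagger Y_1K$ in~\eqref{eq:path}.
Let $p=\bigwedge_{Y\in\Wc}\ker((1-q)Y)$.
By construction, $K\le p$ and $\ran(X^\dagger q)\le p$, and these two subprojections are orthogonal.
By~\eqref{eq:path}, $XX^\dagger q=q$, so $\rk(X^\dagger q)=\tau(q)$.
Hence
\[
\tau(p)\ge1-c+\tau(q).
\]
Since $\Wc$ is a bimodule over $1\otimes R_0$, both $p$ and $q$ are invariant under this $*$-algebra.
They therefore commute with $1\otimes R$ and belong to $\Mcal\otimes1$.
Viewing them in $\Mcal$, we have $\ran(\Vc p)\le q$, which finishes the proof.
\end{proof}

From now on, we write $x$ for $x\otimes1_k$ when the meaning is clear.

\begin{thm}\label{thm:Menger}
Let $\Ac\subseteq\Mt$ be a unital subalgebra and let $n\ge1$.
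Suppose $e_0,\ldots,e_n\in\Mt$ are idempotents that leave every projection in $\Lat(\Ac)$ invariant.
Then
\[
\sup_{k\ge1}\;\sup_{X_1,\ldots,X_n\in M_k(\Ac)}\rk(e_nX_ne_{n-1}\cdots e_1X_1e_0)=\min\sum_{i=0}^n\rk(p_ie_ip_i).
\]
The minimum is over all sequences $1=r_0\ge r_1\ge\cdots\ge r_{n+1}=0$ in $\Lat(\Ac)$, and $p_i=r_i-r_{i+1}$.
\end{thm}
\begin{proof}
Let $s$ denote the left side.
Take any $X_i$ and $r_i$, and put $w_0=e_0$ and $w_i=e_iX_iw_{i-1}$.
We have $(1-r_1)w_0=p_0e_0p_0$.
For $i\ge1$, invariance gives
\[
(1-r_{i+1})w_i=(1-r_{i+1})e_i(1-r_i)X_i\cdot(1-r_i)w_{i-1}+p_ie_ip_i\cdot X_iw_{i-1}.
\]
By induction, $\rk((1-r_{i+1})w_i)\le\sum_{j\le i}\rk(p_je_jp_j)$.
The case $i=n$ proves the inequality $\le$.

For the converse, let $\Vc\subseteq M_n(\Mt)$ be the linear span of the elements
\begin{equation}\label{eq:V}
e_ixe_{i-1}\otimes E_{ii}\quad(x\in\Ac,\;1\le i\le n),\qquad e_i\otimes E_{i,i+1}\quad(1\le i<n).
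\end{equation}
An element $Z$ of $M_k(\Vc)$ is a bidiagonal $n\times n$ matrix.
Its diagonal entries are $y_i=e_iX_ie_{i-1}$ with $X_i\in M_k(\Ac)$, and its superdiagonal entries are $e_i\otimes\Lambda_i$ with $\Lambda_i\in M_k(\Cpx)$.
We claim that
\begin{equation}\label{eq:rkZ}
n\rk(Z)\le s+\sum_{i=1}^{n-1}\rk(e_i).
\end{equation}
By lower semicontinuity we may assume that each $\Lambda_i$ is invertible.
After multiplying row $i$ by $\Lambda_i^{-1}$, we may assume $\Lambda_i=1$.
For $i=2,\ldots,n$ in turn, subtract from row $i$ the current row $i-1$ multiplied on the left by $y_i$.
The nonzero entries of row $i$ are now $\pm y_i\cdots y_1$ in column $1$ and, if $i<n$, $e_i$ in column $i+1$.
Since $y_i=e_iy_i$, column operations clear the first column except for its last entry.
This leaves $e_1,\ldots,e_{n-1}$ and $\pm y_n\cdots y_1$ in distinct rows and columns, which proves~\eqref{eq:rkZ}.

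Let $\tau_n$ be the trace on $M_n(\Mcal)$ with $\tau_n(1)=n$.
By Proposition~\ref{prop:Konig}, there is a projection $P\in M_n(\Mcal)$ with
\begin{equation}\label{eq:P}
n-\tau_n(P)+\tau_n(\ran(\Vc P))\le s+\sum_{i=1}^{n-1}\rk(e_i).
\end{equation}
Define $P_j\in\Mcal$ by $P_j\otimes E_{jj}=\ran((1\otimes E_{jj})P)$, so that $P\le\diag(P_1,\ldots,P_n)$.
Put $g_i=\ran(e_iP_{i+1})$ for $0\le i<n$, and $g_n=0$.
Subadditivity of rank gives $\tau(P_{i+1})\le\tau(g_i)+1-\rk(e_i)$.
From~\eqref{eq:V} we read off
\[
\ran(\Vc P)=\diag(h_1,\ldots,h_n),\qquad h_i=\ran(e_i\Ac g_{i-1})\vee g_i.
\]
Substituting in~\eqref{eq:P} yields
\begin{equation}\label{eq:cut}
\big(\rk(e_0)-\tau(g_0)\big)+\sum_{i=1}^n\big(\tau(h_i)-\tau(g_i)\big)\le s.
\end{equation}

Now set $r_0=1$ and
\[
r_i=\bigvee_{j=i-1}^n\ran(\Ac g_j)\qquad(1\le i\le n+1).
\]
These projections belong to $\Lat(\Ac)$, they decrease, and $r_{n+1}=0$.
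Since $g_i\le r_{i+1}$ and $e_ig_i=g_i$, we have $g_i\le\ran(e_ir_{i+1})$.
By Lemma~\ref{lem:additive},
\[
\rk(p_0e_0p_0)=\rk(e_0)-\rk(e_0r_1)\le\rk(e_0)-\tau(g_0).
\]
For $i\ge1$ we have $r_i=\ran(\Ac g_{i-1})\vee r_{i+1}$, and so $\ran(e_ir_i)=h_i\vee\ran(e_ir_{i+1})$.
Both terms of this join dominate $g_i$.
Therefore
\[
\rk(p_ie_ip_i)=\rk(e_ir_i)-\rk(e_ir_{i+1})\le\tau(h_i)-\tau(g_i).
\]
Together with~\eqref{eq:cut}, this gives $\sum_i\rk(p_ie_ip_i)\le s$.
\end{proof}

For a finite measure $\mu$ on $\Cpx$ and a chain $\Cc\subseteq\Lat(T)$, write
\[
\mix_B(\mu)=\min(\mu(B),\mu(B^c)),\qquad\mix_B(T,\Cc)=\sum_p\mix_B(\mu_{T,p}),
\]
the sum being over the layers of $\Cc$.

\begin{proof}[Proof of Theorem~\ref{thm:minmax}]
Let $e=e_T(B)$, $f=1-e=e_T(B^c)$ and $\omega=\inf_\Cc\mix_B(T,\Cc)$.
For a tuple $\mathbf X=(X_1,\ldots,X_n)$ in $M_k(\Ac)$, let $w(\mathbf X)$ be the word $e_nX_n\cdots X_1e_0$ in which $e_0,e_1,e_2,\ldots$ are $e,f,e,\ldots$.
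Define $w'(\mathbf X)$ in the same way, with $e$ and $f$ interchanged.
Let $s_n$ and $s_n'$ be the suprema of the ranks of these words over all $k$ and $\mathbf X$.

By Lemma~\ref{lem:eT}(a), Theorem~\ref{thm:Menger} applies, and each term $\rk(p_ie_ip_i)$ equals $\mu_{T,p_i}(B)$ or $\mu_{T,p_i}(B^c)$ according to the parity of $i$.
Hence $s_n,s_n'\ge\omega$.
Conversely, suppose $\Cc$ has $m$ layers and $n\ge2m$.
By listing the members of $\Cc$ with suitable repetitions, we can give each layer an index of whichever parity we choose.
Thus $s_n,s_n'\le\mix_B(T,\Cc)$.
It follows that $s_n\to\omega$ and $s_n'\to\omega$, and it remains to show that
\begin{equation}\label{eq:snsn}
\sup_k\sup_{X\in M_k(\Ac)}\rk([e,X]^n)=s_n+s_n'.
\end{equation}

Since $[e,X]=eXf-fXe$, the product $\Pi=[e,X_n]\cdots[e,X_1]$ satisfies $\Pi e=\pm w(\mathbf X)$ and $\Pi f=\pm w'(\mathbf X)$.
One of these has range in $\ran(e)$ and the other in $\ran(f)$.
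So
\begin{equation}\label{eq:Pi}
\rk([e,X_n]\cdots[e,X_1])=\rk w(\mathbf X)+\rk w'(\mathbf X),
\end{equation}
which gives $\le$ in~\eqref{eq:snsn}.

Given $\eps>0$, choose tuples $\mathbf Y$ and $\mathbf Y'$ with $\rk w(\mathbf Y)>s_n-\eps$ and $\rk w'(\mathbf Y')>s_n'-\eps$.
After tensoring with identity matrices, we may assume both lie in $M_k(\Ac)^n$.
Take a polynomial curve in $M_k(\Ac)^n$ passing through all cyclic shifts of $\mathbf Y$ and $\mathbf Y'$.
By Lemma~\ref{lem:generic}, applied to $2n$ polynomials, this curve contains a point $\mathbf X$ such that $\rk w>s_n-\eps$ and $\rk w'>s_n'-\eps$ at every cyclic shift of $\mathbf X$.
Let $X=\sum_iX_i\otimes E_{i+1,i}\in M_{kn}(\Ac)$, with indices taken modulo $n$.
Then $[e,X]^n$ is block diagonal, with blocks $[e,X_{i+n-1}]\cdots[e,X_i]$.
By~\eqref{eq:Pi}, its rank exceeds $s_n+s_n'-2\eps$.
\end{proof}

\section{Simultaneous upper triangularization}\label{sec:ut}

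In this section we assemble chains into a single nest, and prove Theorem~\ref{thm:main}(a).
For $T\in\Mcal$ and a nest $\Qc\subseteq\Lat(T)$, define
\[
\var(T,\Qc)=\int|z|^2\,d\nu_T-\|\Ec_\Qc(T)\|_2^2.
\]
For a compactly supported finite measure $\mu$, let $\var(\mu)=\min_{c\in\Cpx}\int|z-c|^2\,d\mu$.
The minimum is attained at the mean of $\mu$.
If $\Cc$ is a chain, then $\Ec_\Cc(T)=\sum_pc_pp$, where $c_p=\tau(pT)/\tau(p)$ is the mean of $\mu_{T,p}$, by (B1).
Hence
\[
\var(T,\Cc)=\sum_p\var(\mu_{T,p}).
\]
As $\Cc$ increases through the chains contained in $\Qc$, $\Ec_\Cc(T)$ converges to $\Ec_\Qc(T)$ in $\|\cdot\|_2$.
Consequently
\begin{equation}\label{eq:varlim}
\var(T,\Cc)\downarrow\var(T,\Qc).
\end{equation}

The next lemma uses the direct integral method of~\cite[Section~9]{CDSZ}.

\begin{lemma}\label{lem:var}
Let $\Qc\subseteq\Lat(T)$ be a nest and let $N=\Ec_\Qc(T)$.
Then
\[
\int|z|^2\,d\nu_{T-N}=\var(T,\Qc).
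\]
Thus $\Qc$ is a Schur nest for $T$ if and only if $\var(T,\Qc)=0$.
In that case, $\nu_N=\nu_T$.
\end{lemma}
\begin{proof}
Since $\|q-r\|_2^2=|\tau(q)-\tau(r)|$ for $q,r\in\Qc$, the algebra $\Dc=W^*(\Qc)$ has separable predual.
Replacing $\Mcal$ by $W^*(T,\Dc)$, we may assume that $\Mcal$ does too.
We may also assume that $\Qc$ is strongly closed.
It is then the range of the increasing, right continuous family $q_t=\bigvee\{q\in\Qc\mid\tau(q)\le t\}$, $0\le t\le1$.

By~\cite[Lemma~22]{DSZ15}, an operator leaving such a family invariant has the same determinant, and hence the same Brown measure, as its conditional expectation onto $\Mcal\cap\Dc'$.
Let $X$ be this expectation of $T$.
Then $\nu_T=\nu_X$ and $\nu_{T-N}=\nu_{X-N}$.

Decompose $\Mcal\cap\Dc'$ and its trace over $\Dc=L^\infty(\sigma)$, and write $X=\int^\oplus X_t\,d\sigma(t)$.
Then $N$ is the function $N(t)=\tau_t(X_t)$, and $N(t)$ is the mean of $\nu_{X_t}$.
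The Brown measure of a direct integral is the integral of the Brown measures~\cite[Theorem~5.6]{DNSZ16}.
Therefore
\[
\int|z|^2\,d\nu_{T-N}=\int\Big(\int|z|^2\,d\nu_{X_t}-|N(t)|^2\Big)\,d\sigma(t)=\var(T,\Qc).
\]
If this vanishes, then $\nu_{X_t}=\delta_{N(t)}$ almost everywhere, and $\nu_T=\nu_N$.
\end{proof}

The following is a version of the Schreier refinement theorem.

\begin{lemma}\label{lem:Schreier}
Given chains $\Cc,\Cc'\subseteq\Lat(\Fc)$, there is a chain $\Cc''\subseteq\Lat(\Fc)$ containing $\Cc$ such that
\[
\Phi(T,\Cc'')\le\min\big(\Phi(T,\Cc),\Phi(T,\Cc')\big)
\]
for all $T\in\Fc$, where $\Phi$ is $\var$ or any of the functions $\mix_B$.
\end{lemma}
\begin{proof}
List $\Cc$ as $q_0<\cdots<q_a$ and $\Cc'$ as $r_0<\cdots<r_b$.
The projections
\[
s_{ij}=q_{i-1}\vee(q_i\wedge r_j)\qquad(1\le i\le a,\;0\le j\le b)
\]
form a chain $\Cc''$, with $s_{i0}=q_{i-1}$ and $s_{ib}=q_i$.
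Write $m(q)=\mu_{T,q}$ and $\mu_{ij}=m(s_{ij})-m(s_{i,j-1})$ for $j\ge1$.
By Lemma~\ref{lem:eT}(b),
\[
m(s_{ij})=m(q_{i-1})+m(q_i\wedge r_j)-m(q_{i-1}\wedge r_j).
\]
Telescoping gives
\[
\sum_j\mu_{ij}=m(q_i)-m(q_{i-1}),\qquad\sum_i\mu_{ij}=m(r_j)-m(r_{j-1}).
\]
On positive measures, $\Phi$ is a minimum of linear functionals, so $\Phi(\mu+\mu')\ge\Phi(\mu)+\Phi(\mu')$.
The result follows.
\end{proof}

Every family, whether or not it satisfies (R), has a best possible nest.

\begin{prop}\label{prop:best}
If $W^*(\Fc)$ has separable predual, then there is a nest $\Qc\subseteq\Lat(\Fc)$ such that, for all $T\in\Fc$,
\[
\var(T,\Qc)=\inf\{\var(T,\Cc)\mid\Cc\subseteq\Lat(\Fc)\text{ a chain}\}.
\]
\end{prop}
\begin{proof}
Let $\phi(T)=\sup_\Cc\|\Ec_\Cc(T)\|_2$, the supremum being over the chains in $\Lat(\Fc)$.
We must arrange that $\|\Ec_\Qc(T)\|_2=\phi(T)$ on $\Fc$.
Take a sequence $(T_n)$ that lists a countable $\|\cdot\|_2$-dense subset of $\Fc$, each element infinitely often.
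By Lemma~\ref{lem:Schreier}, there are chains $\Cc_1\subseteq\Cc_2\subseteq\cdots$ in $\Lat(\Fc)$ with $\|\Ec_{\Cc_n}(T_n)\|_2\ge\phi(T_n)-1/n$.
For $\Qc=\bigcup_n\Cc_n$, the required equality holds at each $T_n$.
Both of its sides are seminorms dominated by $\|\cdot\|_2$, so it holds on $\Fc$.
\end{proof}

\begin{lemma}\label{lem:mixvar}
Let $T\in\Fc$, and let $\Cc$ range over the chains in $\Lat(\Fc)$.
Then $\inf_\Cc\var(T,\Cc)=0$ if and only if $\inf_\Cc\mix_B(T,\Cc)=0$ for every Borel set $B$.
\end{lemma}
\begin{proof}
Given $B$ and $\eps>0$, choose a function $g$ with finite Lipschitz constant $L$ such that $\int|1_B-g|\,d\nu_T<\eps$.
For every measure $\mu$ and scalar $c$ we have $\mix_B(\mu)\le\int|1_B-c|\,d\mu$.
Apply this to each $\mu_{T,p}$ with $c=g(c_p)$, where $c_p$ is its mean.
Summing and using the Cauchy--Schwarz inequality, we get
\[
\mix_B(T,\Cc)\le\eps+L\var(T,\Cc)^{1/2}.
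\]
This proves one implication.

For the other, partition the disk $\{|z|\le\|T\|\}$ into nonempty Borel sets $B_1,\ldots,B_m$ of diameter at most $\delta$.
Given $\eta>0$, Lemma~\ref{lem:Schreier} provides one chain $\Cc$ with $\mix_{B_j}(T,\Cc)\le\eta$ for all $j$.
Let $p$ be a layer of $\Cc$, let $\mu=\mu_{T,p}$, and choose $i$ maximizing $\mu(B_i)$.
For $j\ne i$ we have $\mu(B_j)\le\mu(B_i)\le\mu(B_j^c)$, so $\mu(B_j)=\mix_{B_j}(\mu)$.
Taking $c\in B_i$ in the definition of $\var(\mu)$ gives
\[
\var(\mu)\le\delta^2\tau(p)+4\|T\|^2\sum_j\mix_{B_j}(\mu).
\]
Hence $\var(T,\Cc)\le\delta^2+4\|T\|^2m\eta$.
Let $\eta\to0$ and then $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
By Lemma~\ref{lem:var}, \eqref{eq:varlim} and Proposition~\ref{prop:best}, $\Fc$ has a Schur nest if and only if $\inf_\Cc\var(T,\Cc)=0$ for every $T\in\Fc$.
Since $\Lat(\Fc)=\Lat(\Ac)$, Lemma~\ref{lem:mixvar} and Theorem~\ref{thm:minmax} show that this is equivalent to (R).
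\end{proof}

Matrix coefficients are needed in Proposition~\ref{prop:Konig}, as the skew-symmetric $3\times3$ matrices show.
We have not decided whether they are needed in (R).

\begin{ques}
Does Theorem~\ref{thm:main}(a) remain true if only $k=1$ is allowed in the definition of $\gamma_\Ac$?
\end{ques}

\section{McCoy's condition}\label{sec:McCoy}

In this section we pass from the generators to the Banach algebra $\Bc$.
Let
\[
\Jc=\{r\in\Bc\mid xr\text{ is s.o.t.-quasinilpotent for all }x\in\Bc\}.
\]
The proof of the next lemma is modelled on the familiar subharmonic arguments for the Jacobson radical (see~\cite{A91}).

\begin{lemma}\label{lem:J}
If $a\in\Bc$, $r\in\Jc$ and $p$ is a layer of $\Lat(\Bc)$, then $\mu_{a+r,p}=\mu_{a,p}$.
Moreover, $\Jc$ is a closed two-sided ideal of $\Bc$.
\end{lemma}
\begin{proof}
Write $\bar x=pxp$, and compute determinants and Brown measures in $p\Mcal p$.
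Let $|\lambda|>\|a\|$ and $y=(\lambda-a)^{-1}r$.
Since $(\lambda-a)^{-1}\in\Bc$, we have $\nu_y=\delta_0$, and then $\nu_{\bar y}=\delta_0$ by~\eqref{eq:mu}.
For all $\zeta\in\Cpx$, therefore,
\[
\Delta(\lambda-\bar a-\zeta\bar r)=\Delta(\lambda-\bar a)\Delta(1-\zeta\bar y)=\Delta(\lambda-\bar a).
\]
Taking Laplacians in $\lambda$, we see that $\nu_{\bar a+\zeta\bar r}$ is supported in $\{|z|\le\|a\|\}$.
Thus $\Delta(\bar a+\zeta\bar r)\le\|a\|$ for all $\zeta$.
A subharmonic function on $\Cpx$ that is bounded above is constant, so (B3) gives $\Delta(\bar a+\bar r)=\Delta(\bar a)$.
Replacing $a$ by $a-\lambda$, for arbitrary $\lambda\in\Cpx$, proves the first assertion.

Clearly $\Bc\Jc\subseteq\Jc$, and $\Jc\Bc\subseteq\Jc$ because $\nu_{xry}=\nu_{yxr}$.
The first assertion, with $p=1$, shows that $\Jc$ is closed under sums.
It also shows that if $r_n\in\Jc$ and $r_n\to r$ in norm, then $\nu_{xr}=\nu_{x(r-r_n)}$ for all $x\in\Bc$ and all $n$.
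This forces $\nu_{xr}=\delta_0$.
\end{proof}

Condition (M) says precisely that $\Bc/\Jc$ is commutative.
The following estimate adapts the proof of~\cite[Lemma~2.3.5]{CDSZ}.

\begin{lemma}\label{lem:ideal}
Assume {\rm(M)}.
Let $a,b,x,y\in\Bc$ have norm at most $K$, where $K\ge1$, and let $p$ be a layer of $\Lat(\Bc)$.
Then
\[
\int|z|^2\,d\mu_{xa+yb,p}\le4K^3\Big(\int|z|\,d\mu_{a,p}+\int|z|\,d\mu_{b,p}\Big).
\]
\end{lemma}
\begin{proof}
Let $S=xa+yb$.
In each term of the binomial expansion of $S^{2n}$ modulo $\Jc$, either $a$ or $b$ occurs at least $n$ times.
So $S^{2n}\in A_na^n+B_nb^n+\Jc$, where $A_n,B_n\in\Bc$ have norm at most $(4K^3)^n$.
Again write $\bar x=pxp$.
By (B1), Lemma~\ref{lem:J} and (B2),
\begin{align*}
\int|z|^2\,d\mu_{S,p}=\int|z|^{1/n}\,d\mu_{S^{2n},p}
&\le\tau\big(|\bar A_n\bar a^n+\bar B_n\bar b^n|^{1/n}\big)\\
&\le4K^3\big(\tau(|\bar a^n|^{1/n})+\tau(|\bar b^n|^{1/n})\big).
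\end{align*}
The last step uses the subadditivity of $\tau(|\cdot|^s)$ for $0<s\le1$~\cite[Theorem~4.9]{FK86}.
Now let $n\to\infty$ and apply (B5) in $p\Mcal p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Assume (R) and (M).
By part (a), $\Fc$ has a Schur nest; let $\Qc$ be any such nest.
Then $\Qc\subseteq\Lat(\Bc)$.
The set $\Bc_0=\{S\in\Bc\mid\var(S,\Qc)=0\}$ contains $\Fc$ and $1$, and is closed under scalar multiplication.
We show that it is a closed algebra, which will give $\Bc_0=\Bc$.

Let $a,b\in\Bc_0$ and let $\Cc\subseteq\Qc$ be a chain.
For a layer $p$ of $\Cc$, let $\alpha$ and $\beta$ be the means of $\mu_{a,p}$ and $\mu_{b,p}$.
Apply Lemma~\ref{lem:ideal}, with $K=1+2\|a\|+2\|b\|$, to
\[
a+b-(\alpha+\beta)=(a-\alpha)+(b-\beta),\qquad ab-\alpha\beta=\beta(a-\alpha)+a(b-\beta).
\]
Summing over $p$ and using the Cauchy--Schwarz inequality, we find, for $S=a+b$ and for $S=ab$,
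\[
\var(S,\Cc)\le4K^3\big(\var(a,\Cc)^{1/2}+\var(b,\Cc)^{1/2}\big).
\]
By~\eqref{eq:varlim}, $S\in\Bc_0$.
Next let $c$ lie in the closure of $\Bc_0$, and take $a\in\Bc_0$ with $\|c-a\|\le1$.
The same argument, applied to $c-\alpha=(a-\alpha)+(c-a)$ with $K=2\|c\|+2$, gives $\var(c,\Qc)\le4K^3\|c-a\|$.
Hence $c\in\Bc_0$.
By Lemma~\ref{lem:var}, $\Qc$ is a Schur nest for $\Bc$.

Conversely, let $\Qc$ be any Schur nest for $\Bc$.
Then (R) holds by part (a).
For $S\in\Bc$ and a chain $\Cc\subseteq\Qc$, let $c_p$ be the mean of $\mu_{S,p}$.
By (B1),
\[
\tau\big(|\Ec_\Cc(S^2)-\Ec_\Cc(S)^2|\big)=\sum_p\Big|\int(z-c_p)^2\,d\mu_{S,p}\Big|\le\var(S,\Cc).
\]
Passing to the limit gives $\Ec_\Qc(S^2)=\Ec_\Qc(S)^2$.
For $S,T\in\Bc$ and each layer $p$, we also have $\tau(pST)=\tau(pSp\,pTp)=\tau(pTS)$.
So $\Ec_\Qc(ST)=\Ec_\Qc(TS)$.
By polarization, $\Ec_\Qc$ is multiplicative on $\Bc$.
It therefore annihilates $x[S,T]$ for all $x,S,T\in\Bc$, and so $x[S,T]$ is s.o.t.-quasinilpotent.
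\end{proof}

\section{Solvable Lie algebras}\label{sec:Lie}

In this section we verify (R) and (M) for a finite dimensional solvable Lie algebra.
Condition (M) follows from a known theorem of Turovskii (see~\cite{BS01}), but a proof takes only a few lines once we have the first lemma.

\begin{lemma}\label{lem:Borel}
Let $\gfr$ be a finite dimensional, solvable, complex Lie algebra of bounded operators on a Banach space.
If $\gfr$ is not nilpotent, then it contains a nonzero nilpotent operator $z$ with $[\gfr,z]\subseteq\Cpx z$.
\end{lemma}
\begin{proof}
By Engel's theorem, there are $g,x\in\gfr$ with $[g,x]=\lambda x\ne0$.
Then $[g,x^n]=n\lambda x^n$, so $x^n=0$ as soon as $n|\lambda|>2\|g\|$.
For such $n$, the set $\{y\in\gfr\mid y^n=0\}$ is a nonzero Zariski closed cone.
It is invariant under the maps $\exp(\ad h):y\mapsto e^hye^{-h}$, for $h\in\gfr$.
The Zariski closure of the group generated by these maps is connected and solvable.
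By Borel's fixed point theorem~\cite[Theorem~10.4]{Bo91}, it leaves invariant a line $\Cpx z$ in the cone.
Differentiating gives $[\gfr,z]\subseteq\Cpx z$.
\end{proof}

\begin{lemma}\label{lem:ad}
Let $T,x\in\Mcal$.
If $P=P(T,B)$ is invariant under $[T,x]$, then it is invariant under $x$.
\end{lemma}
\begin{proof}
Put $T_0=PTP+(1-P)T(1-P)$ and $w=(1-P)xP$.
Then $[T_0,w]=(1-P)[T,x]P=0$.
By~\eqref{eq:mu} and (B4), $\nu_{T_0}=\nu_T$ and $\tau(P\wedge P(T_0,B))=\tau(P)$, so $P=P(T_0,B)$.
Thus $P$ is invariant under $w$, which means that $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lie}]
Let $\Fc=\gfr$ be the Lie algebra, and let $\Ac$ and $\Bc$ be as in Theorem~\ref{thm:main}.

To prove (M), let $\pi$ be an algebraically irreducible representation of $\Bc$.
It can be realized continuously on a Banach space, and its commutant consists of the scalars~\cite[Chapter~IV]{A91}.
If $\pi(\gfr)$ were not nilpotent, the kernel of the operator $z$ of Lemma~\ref{lem:Borel} would be a nontrivial invariant subspace for $\pi(\Bc)$.
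If $\pi(\gfr)$ were nilpotent but not abelian, it would contain a nonzero central commutator.
This would be a nonzero scalar, contradicting the Wintner--Wielandt theorem.
So $\pi(\gfr)$ is abelian.
Hence $[\gfr,\gfr]$ lies in the Jacobson radical of $\Bc$, which is an ideal of quasinilpotent operators, and (M) follows.

For (R), note that if $p=r-q$ is a layer of $\Lat(\gfr)$ and $p'\le p$ is invariant under $p\gfr p$, then $q+p'\in\Lat(\gfr)$.
We claim that there is a chain in $\Lat(\gfr)$ such that the Lie algebra $p\gfr p$ is nilpotent for each of its layers $p$.
If $\gfr$ is nilpotent, take $\{0,1\}$.
Otherwise take $z$ as in Lemma~\ref{lem:Borel}.
Since $[\gfr,z^j]\subseteq\Cpx z^j$, the projections $\ker(z^j)$, $j\ge0$, form a chain in $\Lat(\gfr)$.
On each of its layers we have $pzp=0$, so $\dim(p\gfr p)<\dim\gfr$.
The claim follows by induction on the dimension.

Now fix $T\in\gfr$ and a Borel set $B$.
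For each layer $p=r-q$ of the chain just found, $\ad(pTp)$ is nilpotent on $p\gfr p$.
By repeated use of Lemma~\ref{lem:ad}, the projection $p'=P(pTp,B)$, computed in $p\Mcal p$, is invariant under $p\gfr p$.
Inserting all the projections $q+p'$ gives a chain $\Cc\subseteq\Lat(\gfr)$ with $\mix_B(T,\Cc)=0$, by (B4).
Theorem~\ref{thm:minmax} yields (R), and Theorem~\ref{thm:main}(b) completes the proof.
\end{proof}

\section{Taylor's holomorphic functional calculus}\label{sec:Taylor}

In this section we prove Theorem~\ref{thm:Taylor} by adjoining $h(T)$ to the tuple $T$.
We use the following facts about a commuting tuple $T$ in $\Mcal$, from~\cite[Definition~4.1, Theorem~6.6 and Proposition~8.6]{CDSZ}.
\begin{enumerate}[(i)]
\item The map $X\mapsto P(T:X)$ takes countable unions and intersections of Borel sets to joins and meets, and $\tau(P(T:X))=\nu_T(X)$.
\item $P(T:B_1\times\cdots\times B_n)=\bigwedge_jP(T_j,B_j)$.
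\item Each $P(T:X)$ is invariant under every operator commuting with $T_1,\ldots,T_n$.
\item $\nu_T$ is supported in $\Sp(T)$.
\end{enumerate}
From~\cite{T70} we need that $f(T)$ commutes with every operator commuting with $T_1,\ldots,T_n$, and the spectral mapping theorem $\Sp(g(T))=g(\Sp(T))$ for vector valued holomorphic maps $g$.

\begin{proof}[Proof of Theorem~\ref{thm:Taylor}]
Let $S=h(T)$.
Its components commute with $\Mcal'$, so they belong to $\Mcal$, and $U=(T,S)$ is a commuting $(n+m)$-tuple.
For Borel sets $X\subseteq\Cpx^n$ and $Y\subseteq\Cpx^m$,
\begin{equation}\label{eq:marg}
P(U:X\times\Cpx^m)=P(T:X),\qquad P(U:\Cpx^n\times Y)=P(S:Y).
\end{equation}
Indeed, this holds for rectangles by (ii), and extends to all Borel sets by (i) and the monotone class theorem.

Apply the spectral mapping theorem to $g(z)=(z,h(z))$.
Together with (iv), it shows that $\nu_U$ is supported in
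\[
\Gamma=\{(z,h(z))\mid z\in\Sp(T)\}.
\]
By (i), $P(U:\Gamma)=1$, so $P(U:Z)=P(U:Z\cap\Gamma)$ for all Borel sets $Z$.
The sets $\Cpx^n\times Y$ and $h^{-1}(Y)\times\Cpx^m$ have the same intersection with $\Gamma$.
Now~\eqref{eq:marg} gives $P(S:Y)=P(T:h^{-1}(Y))$, and taking traces gives $\nu_S=h_*\nu_T$.

Suppose $m=1$ and let $q_t=P(T:\rho([0,t]))$.
By (iii), $q_t\in\Lat(S)$.
By~\eqref{eq:mu}, (i) and what we just proved,
\[
\mu_{S,q_t}(B)=\tau(q_t\wedge P(S,B))=\nu_T\big(\rho([0,t])\cap h^{-1}(B)\big).
\]
Thus $\mu_{S,q_0}$ is concentrated in at most one point.
For $s<t$, the measure $\mu_{S,q_t-q_s}$ is concentrated in $h(\rho([s,t])\cap\Sp(T))$.
The diameter of this set tends to zero uniformly as $t-s\to0$, because $\rho$ is uniformly continuous and $h$ is uniformly continuous on $\Sp(T)$.
So the chains $\Cc_k=\{0,q_0,q_{1/k},q_{2/k},\ldots,q_1\}$ satisfy $\var(S,\Cc_k)\to0$.
By~\eqref{eq:varlim} and Lemma~\ref{lem:var}, $\Qc_\rho$ is a Schur nest for $S$.
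\end{proof}

\appendix

\section{Examples}\label{app:ex}

The examples below show that no hypothesis in Theorem~\ref{thm:main} is redundant.

\begin{example}[(M) without (R)]\label{ex:McCoy}
Let the hyperfinite II$_1$ factor $R$ be generated by unitaries with $vu=e^{2\pi i\theta}uv$, where $\theta$ is irrational.
Let $f\ge0$ be a continuous function on the circle with exactly one zero and with $\int\log f=-\infty$.
Then $Q=uf(v)$ is injective.
Unique ergodicity of the rotation gives $\limsup_n\|Q^n\|^{1/n}\le\exp\int\log(f+\eps)$ for every $\eps>0$, so $Q$ is quasinilpotent.
In $\Mcal=M_2(R)$, let $\Fc=\{T,X\}$, where
\[
T=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad X=\begin{pmatrix}0&1\\Q&0\end{pmatrix}.
\]

The unital Banach algebra $\mathfrak C$ generated by $Q$ has a single character $\chi$, and $\chi(Q)=0$.
Apply $\chi$ entrywise to $M_2(\mathfrak C)\supseteq\Bc$.
By considering determinants, we see that every $y\in M_2(\mathfrak C)$ has the same spectrum in $M_2(\mathfrak C)$ as the scalar matrix $\chi(y)$.
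Since $\chi(\Bc)$ consists of upper triangular matrices, $x[T,X]$ is quasinilpotent for all $x\in\Bc$.
So (M) holds, even with quasinilpotence in norm.

On the other hand, $e_T(\{1\})=T$, and $[T,X]=\left(\begin{smallmatrix}0&1\\-Q&0\end{smallmatrix}\right)$ is injective.
Thus $\gamma_\Ac(T,\{1\})=1$, and $\Fc$ has no Schur nest.

In fact, a projection in $\Lat(\Fc)$ has the form $\diag(q_1,q_2)$ with $\ran(Qq_1)\le q_2\le q_1$.
As $Q$ is injective, comparing traces gives $q_1=q_2\in\Lat(Q)$.
By~\cite{O26}, $f$ can be chosen so that $\Lat(Q)=\{0,1\}$, and then $\Lat(\Fc)=\{0,1\}$.
\end{example}

\begin{example}[(R) without (M)]
For $\Fc=\{E_{12},E_{21}\}\subseteq M_2(\Cpx)$, the nest $\{0,1\}$ is a Schur nest, so (R) holds.
But $[E_{12},E_{21}]$ is invertible.
\end{example}

\begin{example}[Separability]
Let $\Fc=\Mcal$ be abelian with nonseparable predual.
Then (R) and (M) hold.
A normal s.o.t.-quasinilpotent operator is zero, so a Schur nest $\Qc$ for $\Fc$ would satisfy $W^*(\Qc)=\Mcal$.
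This is impossible, because $W^*(\Qc)$ has separable predual.
\end{example}

\end{document}
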